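\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\db}{\bar\partial}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Flat bands for the biharmonic wave equation in periodic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that the spectrum of a periodic isotropic Kirchhoff--Love plate need not be absolutely continuous. For every lattice and every constant Poisson ratio, a plate with simply supported cavities, smooth rigidity, and positive density is constructed whose second Bloch band is a single point. The plate therefore carries infinitely many square-integrable standing waves of one frequency, although it has no defect. A flat band is also obtained for a smooth plate without cavities on a uniform elastic foundation, with a rigidity arbitrarily close to a constant in any H\"older norm of exponent less than one. The exponent is sharp: without cavities, absolute continuity is proved when the rigidity is nearly constant in $C^1$, and for an arbitrary smooth rigidity at all but finitely many Poisson ratios. The constructions rest on a singular factorization of the plate operator.
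\end{abstract}

\section{Introduction}

Periodically structured thin plates, known as platonic crystals, are used to filter, guide, and shield flexural waves \cite{ACG, EP, MMM}. Their behavior is governed by the Bloch bands of a fourth-order operator. Narrow bands are of particular interest because they carry slow waves, and extremely narrow ones have been computed for perforated plates \cite{PMMM}. A band of zero width, called a flat band, is an eigenvalue of infinite multiplicity. At its frequency, vibrations can stay localized in a perfectly periodic plate.

The variational theory of biharmonic wave scattering was developed in \cite{BCF, BH} for waveguides and obstacles under the classical boundary conditions. A one-dimensional periodic array of clamped cavities was considered by Bao, Li, and Yuan \cite{BLY}, whose results on well-posedness and on the perfectly matched layer hold outside an exceptional set of frequencies. Such exceptional frequencies are the eigenvalues of the quasi-periodic problem. A basic question about any periodic plate is whether they must move when the quasi-momentum varies, or equivalently, whether the spectrum is absolutely continuous. If one of them does not move, then every cell problem at that frequency is ill posed.

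For second-order operators, this question has a long history, which is surveyed in \cite{K}. Thomas \cite{T} excluded flat bands for the Schr\"odinger operator by using complex quasi-momenta. Variable principal coefficients were treated in the plane in \cite{BS, Mo, SS}, under a reflection symmetry in \cite{Fr}, and generically in \cite{FH}. The classical counterexamples, those derived from the higher-order equation of Pli\'s \cite{P} and the H\"older continuous one of Filonov \cite{Fi}, have compactly supported eigenfunctions. That mechanism is not available for an isotropic plate, which has the unique continuation property \cite{Pr}.

A different mechanism occurs for magnetic Hamiltonians \cite{DN} and for the chiral model of twisted bilayer graphene \cite{TKV, BEWZ}. There, the zeros of one solution absorb the poles of a meromorphic factor, and this produces a solution for every quasi-momentum. A related obstruction to the method of Thomas was identified in \cite{KL}, and a scalar model with principal part $\db^2$ and a complex potential was introduced in \cite{GZ}. We borrow the idea of cancelling poles by zeros from these works. The plate equation, however, is scalar and real, its lower-order terms are dictated by the rigidity, and its density must be positive. To our knowledge, no exactly flat band was known for it.

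In this paper, we prove that isotropic periodic plates can have flat bands. The main result, Theorem \ref{Cavity}, gives for every constant Poisson ratio a doubly periodic plate with simply supported cavities whose second band is a point. The starting point is a complex Riccati equation whose solutions factorize the plate operator, up to a potential, through a second-order operator. We construct a solution with one singular point per cell at which the potential nevertheless remains regular. The second-order factor then has index two at every quasi-momentum. An elastic foundation can absorb the potential, which yields smooth examples of arbitrarily weak contrast (Theorem \ref{Foundation}). A criterion for absolute continuity (Theorem \ref{AC}) shows that they are optimal in the H\"older scale. Without a foundation, the potential has to be negative everywhere. This is achieved by adding small cavities, whose shapes are determined by a curvature equation.

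The remainder of the paper has five sections. Section \ref{S2} describes the model, and Section \ref{S3} establishes the factorization. Plates without cavities are treated in Section \ref{S4}, and the main construction is carried out in Section \ref{S5}. Section \ref{S6} lists the questions that remain open.

\section{Problem formulation}\label{S2}

Let $\Lambda\subset\mathbb R^2$ be a lattice of rank two, let $\Lambda^*=\{k: k\cdot\gamma\in2\pi\mathbb Z\ \forall\gamma\in\Lambda\}$, and let $\mathbb T=\mathbb R^2/\Lambda$. Periodic functions are identified with functions on $\mathbb T$. The cell $\Omega$ is obtained from $\mathbb T$ by removing finitely many cavities, possibly none, which are disjoint closed smooth Jordan domains. The plate occupies the lift $\hat\Omega\subset\mathbb R^2$ of $\Omega$. Denote by $\nu$ the unit normal pointing out of $\Omega$ and by $\varkappa=\dv\nu$ the curvature, so that $\varkappa=-1/R$ on a circular cavity of radius $R$.

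The plate has a constant Poisson ratio $\mu\in(-1,1)$, a positive rigidity $D\in C^\infty(\overline\Omega)$, and a density $\rho$ bounded above and below by positive constants. It may rest on a Winkler foundation of bounded stiffness $K\geq0$. The displacement at frequency $\omega$ satisfies
\begin{equation}\label{plate}
\mathcal Pu+Ku=\omega^2\rho u\quad\text{in }\hat\Omega,\qquad
\mathcal Pu=\mu\Delta(D\Delta u)+(1-\mu)\sum_{i,j=1}^2\partial_{ij}(D\partial_{ij}u).
\end{equation}
For $D=\rho=1$ and $K=0$, this is the biharmonic wave equation $\Delta^2u-\omega^2u=0$. The cavities are simply supported, i.e., the displacement and the bending moment vanish:
\begin{equation}\label{ssbc}
u=0,\qquad \mu\Delta u+(1-\mu)\sum_{i,j=1}^2\nu_i\nu_j\partial_{ij}u=0\quad\text{on }\partial\hat\Omega .
\end{equation}

For $\theta\in\mathbb R^2$, let $H_\theta$ be the space of functions $u$ on $\hat\Omega$ such that $e^{-{\rm i}\theta\cdot x}u\in H^2(\Omega)$ and $u=0$ on the boundary. Define
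\[
a(u,v)=\int_\Omega D\Big[\mu\Delta u\Delta\bar v+(1-\mu)\sum_{i,j=1}^2\partial_{ij}u\,\partial_{ij}\bar v\Big]{\rm d}x .
\]
The band functions $\lambda_1(\theta)\le\lambda_2(\theta)\le\cdots$ are the eigenvalues of the cell problem
\[
a(u,v)+\int_\Omega Ku\bar v\,{\rm d}x=\lambda\int_\Omega\rho u\bar v\,{\rm d}x\quad\forall\,v\in H_\theta .
\]
The same form on $H^2(\hat\Omega)\cap H_0^1(\hat\Omega)$ defines the self-adjoint operator $\mathcal A$ of \eqref{plate}--\eqref{ssbc} in $L^2(\hat\Omega,\rho\,{\rm d}x)$. We use two standard facts of Floquet theory (cf.\ \cite{GN, K}). First, $\mathcal A$ has no singular continuous spectrum. Second, $\lambda$ is an eigenvalue of $\mathcal A$ if and only if it is an eigenvalue of the cell problem for a set of $\theta$ of positive measure, and then its multiplicity is infinite.

Throughout, $c=1-\mu\in(0,2)$, $z=x_1+{\rm i}x_2$, $\partial=\frac12(\partial_1-{\rm i}\partial_2)$, and $\db=\frac12(\partial_1+{\rm i}\partial_2)$. A real vector field $X$ is identified with a complex function, so that $\nabla f=2\db f$ for real $f$. The expression $X^2$ means the complex square, while $X\cdot\nabla u$ and $X\cdot\nu$ refer to the real vector field. The notation $f\lesssim g$ stands for $f\le Cg$ with a constant $C$.

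\section{Factorization of the plate operator}\label{S3}

Assume that $0\in\Omega$. For a vector field $X$, which is allowed to be singular at the origin, consider the Riccati equation
\begin{equation}\label{Ric}
\mathcal E(D,X):=4\db X-\frac{X^2}{D}-4c\,\db^2D=0 .
\end{equation}
With a solution we associate
\begin{equation}\label{mLV}
\begin{gathered}
m=\frac14\Big(\frac{|X|^2}{D}-c\Delta D\Big),\qquad
\mathcal Lu=\Delta u+\frac{X\cdot\nabla u+mu}{D},\\
V=\Delta m-\dv\Big(\frac{mX}{D}\Big)+\frac{m^2}{D}.
\end{gathered}
\end{equation}
The first lemma says that $\mathcal P+V=\mathcal L^*D\mathcal L$ away from the origin.

\begin{lemma}\label{Factor}
Let $X\in C^\infty(\overline\Omega\setminus\{0\})$ satisfy \eqref{Ric}. If $u,v\in H_\theta$ and $v$ vanishes near the origin, then
\[
a(u,v)+\int_\Omega Vu\bar v\,{\rm d}x+\int_{\partial\Omega}(X\cdot\nu+cD\varkappa)\,\partial_\nu u\,\partial_\nu\bar v\,{\rm d}s
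=\int_\Omega D\,\mathcal Lu\,\overline{\mathcal Lv}\,{\rm d}x .
\]
\end{lemma}

\begin{proof}
By a partition of unity, density, and polarization, we may take $u=v$ real and smooth, of small support, and zero on the boundary and near the origin. For such $u$ and any vector field $Y$, the Rellich identity reads
\begin{equation}\label{Rellich}
2\int_\Omega\Delta u\,Y\cdot\nabla u=\int_\Omega\Big(\dv Y|\nabla u|^2-2\sum_{i,j}\partial_iY_j\,\partial_iu\,\partial_ju\Big)+\int_{\partial\Omega}Y\cdot\nu\,(\partial_\nu u)^2 .
\end{equation}
The field $W=\Delta u\nabla u-\frac12\nabla|\nabla u|^2$ satisfies $\dv W=(\Delta u)^2-|\nabla^2u|^2$ in $\Omega$ and $W\cdot\nu=\varkappa(\partial_\nu u)^2$ on $\partial\Omega$. Hence
\[
a(u,u)+\int_{\partial\Omega}cD\varkappa(\partial_\nu u)^2=\int_\Omega\big(D(\Delta u)^2+cW\cdot\nabla D\big)
=\int_\Omega\big(D(\Delta u)^2+Q\nabla u\cdot\nabla u\big),
\]
where $Q=c(\Delta D\,I-\nabla^2D)$. The last step uses \eqref{Rellich} with $Y=\nabla D$ and one more integration by parts, whose boundary terms cancel.

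On the other hand, expanding the square and using \eqref{Rellich} with $Y=X$, we get
\[
\int_\Omega D(\mathcal Lu)^2=\int_\Omega\big(D(\Delta u)^2+\tilde Q\nabla u\cdot\nabla u+Vu^2\big)+\int_{\partial\Omega}X\cdot\nu\,(\partial_\nu u)^2,
\]
where $\tilde Q=(\dv X-2m)I-\nabla X-\nabla X^\top+XX^\top/D$. By \eqref{mLV} and \eqref{Ric},
\begin{align*}
\operatorname{tr}\tilde Q&=|X|^2/D-4m=c\Delta D=\operatorname{tr}Q,\\
\tilde Q_{11}-\tilde Q_{22}+2{\rm i}\tilde Q_{12}&=-4\db X+X^2/D=-4c\,\db^2D=Q_{11}-Q_{22}+2{\rm i}Q_{12}.
\end{align*}
Thus $\tilde Q=Q$, which completes the proof.
\end{proof}

To control $V$ under perturbations, we assign the weight $j$ to the components of $\nabla^jD$ for $j=1,2,3$, the weight $1$ to those of $X$, and the weight $2$ to those of $\nabla X$.

\begin{lemma}\label{Weight}
For solutions of \eqref{Ric}, $V+\frac c4\Delta^2D$ is a fixed linear combination of terms, each of which is a power of $D^{-1}$ times a product of these components of total weight four. In particular, each product has at least two factors.
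\end{lemma}

\begin{proof}
Expand \eqref{mLV}. Apart from $-\frac c4\Delta^2D$, the only term that is not of the stated form is $X\cdot\Delta X/(2D)$. It takes this form after the substitution $\Delta X=\partial(X^2/D)+4c\,\partial\db^2D$, which follows from \eqref{Ric}.
\end{proof}

The pair $D=1$, $X=-4x/|x|^2$ solves \eqref{Ric} with $V=0$ and corresponds to the elementary identity $\Delta^2=|x|^{-2}\Delta|x|^4\Delta|x|^{-2}$. We next connect a singularity of this type to the trivial solution $D=1$, $X=0$. Fix $r_0>0$ such that the disc $|x|\le r_0$ is disjoint from its lattice translates.

\begin{lemma}\label{Radial}
Let $0<\alpha<1$ and $\eta>0$. There are smooth functions $D_0>0$ and $\psi$ of $s=|x|^2\geq0$, both equal to $1$ for $|x|\ge r_0$, with the following properties:
\begin{enumerate}
\item[(i)] $\|D_0-1\|_{C^\alpha}<\eta$, the function $\psi/s$ is smooth and positive, and the $s$-derivatives of $D_0$ and $\psi/s$ vanish at $s=0$;
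\item[(ii)] $D_0$ and $X_0=-2D_0\nabla\log\psi$ satisfy \eqref{Ric} for $x\neq0$;
\item[(iii)] the associated potential $V_0$ extends smoothly to the origin, and $V_0(0)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_0=r_0^2$, and let primes denote derivatives in $s$. Since $X_0=-4D_0\db\psi/\psi$, equation \eqref{Ric} becomes $\db(D_0\db\psi)+\frac c4(\db^2D_0)\psi=0$, that is,
\begin{equation}\label{ode}
(D_0\psi')'+\frac c4D_0''\psi=0 .
\end{equation}
The substitution $f=D_0^{c/4}\psi$ turns \eqref{ode} into
\begin{equation}\label{SL}
(pf')'+qf=0,\qquad p=D_0^{1-c/2},\qquad q=\frac{c^2}{16}\,p\,\big((\log D_0)'\big)^2 .
\end{equation}

Take $D_0=e^{\tau\ell}$ with $0\le\tau\le1$ and
\[
\ell(s)=s^2\chi_1(s)+n^{-(1+\alpha)/2}\chi_2(s)\sin ns .
\]
Here $\chi_1$ is a cutoff function of small support which equals $1$ near $0$, and $0\ne\chi_2\in C_0^\infty(s_0/2,s_0)$. For large $n$, the norm $\|\ell\|_{C^\alpha}$ is as small as we please, so that $1/2\le p\le2$, while $\int_{s_0/2}^{s_0}(\ell')^2$ is as large as we please.

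Let $f$ solve \eqref{SL} with $f(0)=0$ and $f'(0)=1$. Its Pr\"ufer angle, defined by $\tan\vartheta=f/(pf')$ and $\vartheta(0)=0$, satisfies $\vartheta'=p^{-1}\cos^2\vartheta+q\sin^2\vartheta\ge0$. For $\tau=0$ we have $\vartheta(s_0)<\pi/2$. Suppose that the same holds for $\tau=1$. Then $y=\cot\vartheta$ is positive on $(0,s_0]$, and $y'=-y^2/p-q$. It follows that $(1/y)'\geq1/2$ and
\[
\int_{s_0/2}^{s_0}q\,{\rm d}s\le y(s_0/2)\le 4/s_0,
\]
which is false for large $n$. Hence $\vartheta(s_0)=\pi/2$ for some $\tau\in(0,1]$. For this $\tau$, the function $\psi$ is positive for $s>0$ and constant for $s\ge s_0$. We normalize the constant to be $1$.

Near $s=0$, the function $D_0=e^{\tau s^2}$ is even in $s$, so $\psi$ is odd. This proves (i) and (ii). Moreover, \eqref{ode} gives
\[
\beta:=s\psi'/\psi=1-2k_0s^2+O(s^4),\qquad k_0=(4+c)\tau/12 .
\]
Using $\Delta F=4(sF')'$ and $\dv(xF)=2(sF)'$ for functions of $s$, we obtain
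\[
m=\frac{4D_0\beta^2}{s}-c(sD_0')'=\frac4s+m_1s+O(s^3),\qquad m_1=4\tau-16k_0-4c\tau,
\]
and
\[
V_0=4(sm')'+8(\beta m)'+\frac{m^2}{D_0}=\frac{16-32+16}{s^2}+20m_1-64k_0-16\tau+O(s^2).
\]
Since $s^2V_0$ is a smooth function of $s$, so is $V_0$, and $V_0(0)=-16(4+7c)\tau<0$.
\end{proof}

We regard $D_0$, $\psi$, $X_0$, and $V_0$ as functions on $\mathbb T$. A pair $(D,X)$ is called \emph{admissible} on an open set $G\subset\mathbb T$ containing $0$ if $D$ is smooth and positive in $G$, $X$ is a smooth solution of \eqref{Ric} in $G\setminus\{0\}$, and
\begin{equation}\label{adm}
D=D_0,\qquad |X-X_0|+|x||\nabla(X-X_0)|\lesssim|x|^4\qquad\text{near the origin}.
\end{equation}
A factor of weight $j$ is then $O(|x|^{-j})$, and Lemma \ref{Weight} gives $V-V_0=O(|x|)$. Thus the potential of an admissible pair is continuous.

\begin{lemma}\label{Flat}
Let $(D,X)$ be admissible on a neighborhood of $\overline\Omega$, and suppose that
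\begin{equation}\label{curv}
X\cdot\nu+cD\varkappa=0\quad\text{on }\partial\Omega .
\end{equation}
If $V=K-\lambda\rho$ for a constant $\lambda$, then for every $\theta\in\mathbb R^2$ the number $\lambda$ is an eigenvalue of the cell problem of multiplicity at least two, and $\lambda_2(\theta)=\lambda$.
\end{lemma}

\begin{proof}
Put $b(u,v)=a(u,v)+\int_\Omega Vu\bar v\,{\rm d}x$. Away from the origin, a direct calculation gives
\[
S:=\psi^{-1}\mathcal L\psi=\Delta+Z\cdot\nabla+q_0,
\]
where
\[
Z=\frac XD+2\nabla\log\psi,\qquad q_0=\Delta\log\psi+\frac{|Z|^2}{4}-\frac{c\Delta D}{4D}.
\]
By \eqref{adm} and Lemma \ref{Radial}(i), we have $Z=O(|x|^4)$ and $q_0=O(|x|^2)$. Therefore $S:H_\theta\to L^2$ is a compact perturbation of the isomorphism $\Delta-1$, and it has index zero.

Let $\chi$ be a cutoff function of small support which equals $1$ near the origin. For $j=1,2$, let $h_j$ be the quasi-periodic extension of $\chi x_j/|x|^2$. The functions $Sh_j$, computed away from the origin, are bounded. The map
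\[
H_\theta\times\mathbb C^2\to L^2,\qquad (h,c_1,c_2)\mapsto Sh+c_1Sh_1+c_2Sh_2,
\]
has index two, so its kernel has dimension at least two. For an element of the kernel, set $u=\psi(h+c_1h_1+c_2h_2)$. This correspondence is injective because $h$ is bounded. Since $\psi h_j$ is smooth, we have $u\in H_\theta$, and $\mathcal Lu=0$ away from the origin. By Lemma \ref{Factor} and \eqref{curv}, $b(u,v)=0$ for all $v\in H_\theta$ that vanish near the origin.

It remains to exclude a point force at the origin. Let $v\in H_\theta$ be smooth near $0$, and let $v_\epsilon=\chi(x/\epsilon)v$. Then $b(u,v)=b(u,v_\epsilon)$ and $|\nabla^2v_\epsilon|\lesssim\epsilon^{-2}$. The function $h$ is continuous, and
\[
|\nabla^2(\psi h)-h\nabla^2\psi|\lesssim|x||\nabla h|+|x|^2|\nabla^2h| .
\]
By the Cauchy--Schwarz inequality, there is thus a constant matrix $Q_0$ such that
\[
\epsilon^{-2}\int_{|x|<\epsilon}|D\nabla^2u-Q_0|\,{\rm d}x\to0\quad\text{as }\epsilon\to0 .
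\]
As $\int\nabla^2v_\epsilon\,{\rm d}x=0$, we obtain $b(u,v_\epsilon)\to0$. By density, $b(u,v)=0$ for all $v\in H_\theta$. Hence $\lambda$ has multiplicity at least two, and $\lambda_2(\theta)\le\lambda$.

The only elements of $H^{-2}(\mathbb R^2)$ supported at a point are the multiples of the Dirac mass. The functions vanishing near the origin are therefore dense in $\{v\in H_\theta:v(0)=0\}$. Lemma \ref{Factor} shows that $b(v,v)\ge0$ on this subspace of codimension one, and the min--max principle gives $\lambda_2(\theta)\ge\lambda$.
\end{proof}

\section{The unperforated problem}\label{S4}

In this section there are no cavities, so $\Omega=\mathbb T$ and condition \eqref{curv} is void.

\begin{theorem}\label{Foundation}
Let $\Lambda$ be a lattice, $\mu\in(-1,1)$, $0<\alpha<1$, and $\eta>0$. There are a constant $K>0$ and smooth positive periodic functions $D$ and $\rho$, equal to $1$ outside one disc per cell, such that $\|D-1\|_{C^\alpha}<\eta$, $\|\rho-1\|_{C^\alpha}<\eta$, and
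\[
\lambda_2(\theta)=K\quad\forall\,\theta\in\mathbb R^2 .
\]
In particular, $K$ is an eigenvalue of $\mathcal A$ of infinite multiplicity.
\end{theorem}

\begin{proof}
Take $D=D_0$ and $\rho=1-V_0/K$ with $K$ large. Then $V_0=K-K\rho$, and Lemma \ref{Flat} applies to the pair $(D_0,X_0)$.
\end{proof}

The operator $D_0^{-1/2}(\mathcal P+V_0)D_0^{-1/2}$ is a real symmetric second-order perturbation of $\Delta^2$ with smooth periodic coefficients. Such perturbations can therefore have eigenvalues in $L^2(\mathbb R^2)$.

The construction also applies to a single row of these discs in a homogeneous supported plate. For every quasi-momentum outside the dual lattice of the row, $\Delta$ is an isomorphism from the quasi-periodic space $H^2$ of the infinite strip onto $L^2$, and $S-\Delta$ is compact. The proof of Lemma \ref{Flat} then gives two guided modes at the cut-off frequency $\omega^2=K$ for all these quasi-momenta.

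The next theorem shows that flat bands are exceptional, and that $C^\alpha$ cannot be replaced by $C^1$ in Theorem \ref{Foundation}. Let $R^*=\max_{\theta\in\mathbb R^2}\operatorname{dist}(\theta,\Lambda^*)$.

\begin{theorem}\label{AC}
Let $D\in C^\infty(\mathbb T)$ be positive. The spectrum of $\mathcal A$ is purely absolutely continuous, for all $\rho$ and $K$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\mu$ lies outside a finite set which depends only on $D$ and $\Lambda$;
\item[(ii)] $(1-\mu)\,\|\nabla\log D\|_{L^\infty}\,(\max D/\min D)^{(1+\mu)/4}<4R^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\xi\in\mathbb C$ such that $B=\db+\xi$ satisfies $\|B^{-1}\|=2/R^*$ on $L^2(\mathbb T)$. We claim that
\[
P=BDB+\frac c4\db^2D:H^2(\mathbb T)\to L^2(\mathbb T)
\]
is invertible. It is invertible for $c=0$, and hence for all complex $c$ outside a closed discrete set, by the analytic Fredholm theorem. This settles case (i). For case (ii), the substitution leading to \eqref{SL} gives
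\[
P=D^{c/4}\Big(BpB+\frac{c^2}{16}\,p\,(\db\log D)^2\Big)D^{c/4},\qquad p=D^{(1+\mu)/2}.
\]
Since $\|(BpB)^{-1}\|\le4/((R^*)^2\min p)$ and $|\db\log D|=\frac12|\nabla\log D|$, a Neumann series proves the claim.

In complex notation,
\[
\frac{\mathcal P}{16}=D\partial^2\db^2+(\db D)\partial^2\db+(\partial D)\partial\db^2+\frac c4\big((\db^2D)\partial^2+(\partial^2D)\db^2\big)+\Big(1-\frac c2\Big)(\partial\db D)\partial\db .
\]
Fix $\lambda\in\mathbb R$, and let $L_\theta=e^{-{\rm i}\theta\cdot x}(\mathcal P+K-\lambda\rho)e^{{\rm i}\theta\cdot x}:H^4(\mathbb T)\to L^2(\mathbb T)$. For each $k\in\Lambda^*$, there is a $\theta\in\mathbb C^2$ for which this conjugation replaces $\db$ by $B$ and $\partial$ by $A_k=e^{-{\rm i}k\cdot x}(\partial+\bar\xi)e^{{\rm i}k\cdot x}$.

If $F_1$ and $F_2$ are compact operators on $L^2(\mathbb T)$, then $\|F_1e^{\pm{\rm i}k\cdot x}F_2\|\to0$ as $|k|\to\infty$. In particular, $\|A_k^{-1}B^{-1}\|\to0$. Define the compact operators
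\[
F=D^{-1}\Big((\db D)B^{-1}+\frac c4(\db^2D)B^{-2}\Big),\qquad F^{(k)}=e^{-{\rm i}k\cdot x}\,\overline F\,e^{{\rm i}k\cdot x},
\]
where $\overline Fv=\overline{F\bar v}$. In the operator norm, we have
\[
(16D)^{-1}L_\theta A_k^{-2}B^{-2}=I+F+F^{(k)}+o(1)=(I+F)(I+F^{(k)})+o(1).
\]
The operator $I+F=D^{-1}PB^{-2}$ is invertible, and $I+F^{(k)}$ has an inverse of the same norm. Hence $L_\theta$ is invertible for large $|k|$. The set of $\theta\in\mathbb C^2$ at which the analytic Fredholm family $L_\theta$ is not invertible is thus a proper analytic set, and it meets $\mathbb R^2$ in a null set. Consequently, $\lambda$ is not an eigenvalue of $\mathcal A$.
\end{proof}

\section{The cavity problem}\label{S5}

We now remove the foundation. By Lemma \ref{Flat}, it suffices to find a domain and an admissible pair for which $V<0$ and \eqref{curv} holds, since we can then take $\rho=-V$. We perturb $(D_0,X_0)$ twice, first to correct the sign of $V$ and then to meet the boundary condition.

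\subsection{Perturbation of the Riccati equation}

By Lemma \ref{Radial}(iii), there is an $r_1\in(0,r_0/4)$ such that $V_0<0$ for $|x|\le4r_1$. Fix a point $z_*$ with $|z_*|=r_1$, and choose $0<\delta<r_1/4$ so small that
\begin{equation}\label{delta}
|X_0|<\frac{cD_0}{2\delta}\quad\text{for }|z-z_*|=2\delta .
\end{equation}
Let $G_1$ be the complement in $\mathbb T$ of the disc $|z-z_*|\le\delta$. If $\sigma$ is the Weierstrass sigma function of $\Lambda$, then
\[
g(z)=\sigma(z)\,\sigma(z-z_*-z_*/n)^n\,\sigma(z-z_*)^{-n-1}
\]
is elliptic, because its zeros and poles have the same number and the same sum. For a large integer $n$, it is holomorphic on $\overline{G_1}$, where its only zero is a simple one at the origin.

Fix an integer $l\ge0$ and put $\phi=\psi^{-2}g^{l+8}$. This function is smooth and nonzero on $\overline{G_1}\setminus\{0\}$, and
\begin{equation}\label{phi}
\db\phi=\frac{X_0}{2D_0}\phi,\qquad |\nabla^j\phi|\lesssim|x|^{l+4-j}\quad\text{near the origin}.
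\end{equation}

\begin{lemma}\label{Correct}
Let $G\subset G_1$ be a smooth domain containing $0$, and let $C_1>0$. There are $\epsilon_0,C>0$ with the following property. Suppose that $0<D\in C^\infty(\overline G)$ and $\tilde X\in C^\infty(\overline G\setminus\{0\})$ form an admissible pair near the origin, and set
\[
\beta=\frac{\tilde X}{2D}-\frac{X_0}{2D_0},\qquad E=-\frac{\mathcal E(D,\tilde X)}{4\phi}.
\]
If $\|D^{-1}\|_{C^{1/4}}+\|\beta\|_{L^\infty}\le C_1$ and $\|E\|_{C^{1/4}}\le\epsilon_0$, then there is a $\zeta\in C^1(\overline G)$ such that $(D,\tilde X+\phi\zeta)$ is admissible on $G$ and
\[
\|\zeta\|_{C^1}\le C\big(1+\|\beta\|_{C^{1/4}}\big)\|E\|_{C^{1/4}} .
\]
\end{lemma}

\begin{proof}
By \eqref{phi}, the equation $\mathcal E(D,\tilde X+\phi\zeta)=0$ is equivalent to
\begin{equation}\label{zeta}
\db\zeta=\frac{\phi}{4D}\zeta^2+\beta\zeta+E .
\end{equation}
We define a right inverse $T$ of $\db$ on $G$ as follows. Extend a function from $\overline G$ to $\mathbb T$ by reflection and cutoff, make its mean zero by subtracting a multiple of a fixed bump function supported in $|z-z_*|<\delta$, and invert $\db$ on $\mathbb T$. The $L^p$ and Schauder estimates (cf.\ \cite{V}) show that $T:C^0\to C^{1/4}$ and $T:C^{1/4}\to C^{1,1/4}$ are bounded.

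The functions $e^{\pm T\beta}$ are thus bounded in $C^{1/4}$ in terms of $C_1$, and $\|e^{T\beta}\|_{C^1}\lesssim1+\|\beta\|_{C^{1/4}}$. For small $\epsilon_0$, the equation
\[
v=T\Big(\frac{\phi}{4D}e^{T\beta}v^2+e^{-T\beta}E\Big)
\]
has, by the contraction principle, a solution with $\|v\|_{C^{1,1/4}}\lesssim\|E\|_{C^{1/4}}$. Then $\zeta=e^{T\beta}v$ solves \eqref{zeta} and obeys the stated bound. It is smooth in $G\setminus\{0\}$ by elliptic regularity, and \eqref{adm} follows from \eqref{phi}.
\end{proof}

By Lemma \ref{Weight} and \eqref{phi}, a correction $\phi\zeta$ with $\|\zeta\|_{C^1}\le1$ changes the potential near the origin by $O(|x|\,\|\zeta\|_{C^1})$. The estimates of the potentials below are therefore uniform up to the origin.

\subsection{Positivity of the density}

\begin{lemma}\label{Sign}
There are an admissible pair $(D_1,X_1)$ on $G_1$, with potential $V_1$, and a domain $G_2$ with $0\in G_2$ and $\overline{G_2}\subset G_1$, whose complement consists of finitely many disjoint closed discs, such that
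\[
V_1<0\quad\text{on }\overline{G_2},\qquad X_1\cdot\nu+cD_1\varkappa<0\quad\text{on }\partial G_2 .
\]
The discs have total area less than $2\pi r_0^2$, and $\|D_1-D_0\|_{L^\infty}$ can be made arbitrarily small.
\end{lemma}

\begin{proof}
Choose a real $U\in C^\infty(\mathbb T)$ with $\Delta^2U=1$ outside the disc $|x|<r_0$. Let $\chi\in C^\infty(\mathbb T)$ satisfy $0\le\chi\le1$, vanish for $|x|\le3r_1$, and equal $1$ outside the disc $|x|<4r_1$. Take $C_0>0$ so large that $V_0-\frac c4C_0\chi<0$ on $\mathbb T$. For $\epsilon$ the reciprocal of a large integer, define
\[
D_1=D_0+C_0\epsilon^4\chi(x)U(x/\epsilon).
\]
Then $\|D_1-D_0\|_{C^3}=O(\epsilon)$. Hence $\mathcal E(D_1,X_0)$, which vanishes for $|x|\le 3r_1$, is $O(\epsilon)$ in $C^1$. Lemma \ref{Correct} on $G_1$ provides $X_1=X_0+\phi\zeta$ with $\|\zeta\|_{C^1}=O(\epsilon)$, and Lemma \ref{Weight} gives
\[
V_1=V_0-\frac c4C_0\chi(x)(\Delta^2U)(x/\epsilon)+O(\epsilon)\quad\text{uniformly in }G_1 .
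\]

Let $G_2$ be obtained from $\mathbb T$ by removing the disc $|z-z_*|\le2\delta$ and those discs $|x-\epsilon\gamma|\le\epsilon r_0$, $\gamma\in\Lambda$, that meet the support of $\chi$. For small $\epsilon$, all these discs are disjoint and avoid the origin, and their area is as stated. On $\overline{G_2}$ we have $V_1=V_0-\frac c4C_0\chi+O(\epsilon)<0$. The boundary inequality follows from \eqref{delta} on the first circle. On the other circles it holds because $\varkappa=-1/(\epsilon r_0)$, while $X_1$ stays bounded.
\end{proof}

The pair $(D_1,X_1)$ and the domain $G_2$ are now fixed. Let $t$ be the distance to $\partial G_2$. Choose $t_0>0$ such that the collar $0\le t\le2t_0$ consists of disjoint annuli and avoids the origin. The next lemma changes the normal component of $X$ by a prescribed amount in a thin layer without losing the sign of $V$.

\begin{lemma}\label{Layer}
Let $A>0$. For all large $N$, there is an admissible pair $(D_2,X_2)$ on $G_2$, continuous up to $\partial G_2$, whose potential $V_2$ is negative in $G_2$. As $N\to\infty$, we have $D_2\to D_1$ uniformly, and
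\begin{equation}\label{X2}
X_2=X_1-\frac{cA}{2}e^{-Nt}\nabla t+o(1)\quad\text{uniformly for }0\le t\le t_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\chi(t)e^{-Nt}$, where the cutoff function $0\le\chi\le1$ equals $1$ for $t\le t_0$ and $0$ for $t\ge2t_0$. Write $\mathbf n=\nabla t=2\db t$, and set
\[
D_2=D_1+\frac ANw,\qquad \tilde X=X_1+\frac{cA}{N}\db w+\frac1N(Y_1w+Y_2w^2),
\]
where
\[
Y_1=\frac{cAX_1}{2D_1},\qquad Y_2=-\frac{c^2A^2\mathbf n}{16D_1}.
\]
Since $\mathcal E(D_1,X_1)=0$, we have
\[
\mathcal E(D_2,\tilde X)=\frac{X_1^2}{D_1}-\frac{\tilde X^2}{D_2}+\frac4N\db(Y_1w+Y_2w^2).
\]
For $t\ge t_0$, this residual and its gradient are exponentially small. For $t\le t_0$, we have $\db w=-\frac N2\mathbf nw$, so the residual is a smooth function of $(x,w,1/N)$. Its value at $1/N=0$ is
\[
\frac{1}{D_1}\Big(cA\mathbf nX_1w-\frac{c^2A^2}{4}\mathbf n^2w^2\Big)-2\mathbf nY_1w-4\mathbf nY_2w^2=0 .
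\]
In the notation of Lemma \ref{Correct}, it follows that $E=O(N^{-1})$ and $\nabla E=O(1)$. We also have $\beta=O(1)$ and $\nabla\beta=O(N)$, and $D_2^{-1}$ is bounded in $C^1$. Interpolation gives $\|E\|_{C^{1/4}}=O(N^{-3/4})$ and $\|\beta\|_{C^{1/4}}=O(N^{1/4})$. Lemma \ref{Correct} on $G_2$ then yields $X_2=\tilde X+\phi\zeta$ with $\|\zeta\|_{C^1}=O(N^{-1/2})$, which proves \eqref{X2}.

Outside the collar, Lemma \ref{Weight} gives $V_2=V_1+o(1)$. In the collar, the passage from $(D_1,X_1)$ to $(D_2,X_2)$ changes $D^{-1}$ by $o(1)$ and a factor of weight $j$ by $O(N^{j-1}w)+o(1)$. Since $0\le w\le1$, a product of at least two factors of total weight four changes by $O(N^2w)+o(1)$. On the other hand,
\[
\Delta^2(D_2-D_1)=AN^3w+O(N^2w)+o(1).
\]
Lemma \ref{Weight} now gives
\[
V_2=V_1-\Big(\frac{cA}{4}N^3+O(N^2)\Big)w+o(1)\le V_1+o(1)
\]
uniformly in $G_2$. The right-hand side is negative for large $N$ by Lemma \ref{Sign}.
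\end{proof}

\subsection{Existence of a flat band}

\begin{theorem}\label{Cavity}
Let $\Lambda$ be a lattice, $\mu\in(-1,1)$, and $\eta>0$, and let $l\ge0$ be an integer. There are a cell $\Omega$ with finitely many smooth cavities of total area less than $\eta$, a positive rigidity $D\in C^\infty(\overline\Omega)$ with $\|D-1\|_{L^\infty}<\eta$, and a positive density $\rho\in C^l(\overline\Omega)$, such that the simply supported plate \eqref{plate}--\eqref{ssbc} with $K=0$ satisfies
\[
\lambda_2(\theta)=1\quad\forall\,\theta\in\mathbb R^2 .
\]
At the frequency $\omega=1$, every quasi-periodic problem has at least two independent solutions, and the space of solutions in $H^2(\hat\Omega)$ is infinite dimensional.
\end{theorem}

\begin{proof}
Take $r_0$ and $\|D_0-1\|_{L^\infty}$ small in Lemma \ref{Radial}, and apply Lemma \ref{Sign}. The function $J=-(X_1\cdot\nu+cD_1\varkappa)$ is positive on $\partial G_2$. Choose $A>0$ and then $t_1>0$ such that
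\begin{equation}\label{AJ}
\frac{cA}{2}e^{-t_1}<\min J\le\max J<\frac{cA}{2},
\end{equation}
and let $(D_2,X_2)$ be given by Lemma \ref{Layer}. We enlarge each disc slightly so that \eqref{curv} holds.

Consider one of the discs, of radius $R$. Use polar coordinates $(r,\vartheta)$ about its center, with unit vectors $e_r$ and $e_\vartheta$. If the cavity is bounded by the curve $r=r(\vartheta)$, then
\[
\nu=-\frac{re_r-r'e_\vartheta}{(r^2+r'^2)^{1/2}},\qquad \varkappa=-\frac{r^2+2r'^2-rr''}{(r^2+r'^2)^{3/2}},
\]
and \eqref{curv} becomes
\begin{equation}\label{shape}
r''=F(\vartheta,r,r'):=r+\frac{2r'^2}{r}+\frac{r^2+r'^2}{cD_2r}\,X_2\cdot(re_r-r'e_\vartheta).
\end{equation}
For $r$ in the interval $I_N=[R,R+t_1/N]$ and $|r'|\le1$, the function $F$ is bounded independently of $N$. By \eqref{X2},
\[
F(\vartheta,r,0)=\frac{r^2}{cD_2}\Big(J(\vartheta)-\frac{cA}{2}e^{-N(r-R)}+o(1)\Big),\qquad r\in I_N .
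\]
For large $N$, it follows from \eqref{AJ} that
\begin{equation}\label{barrier}
F(\vartheta,R,0)<0<F(\vartheta,R+t_1/N,0).
\end{equation}

Let $[r]$ and $[r']$ denote the projections of $r$ onto $I_N$ and of $r'$ onto $[-1,1]$. The equation
\[
r''-r=F(\vartheta,[r],[r'])-[r]
\]
has a bounded continuous right-hand side, so it has a $2\pi$-periodic $C^2$ solution by the Schauder fixed point theorem. By \eqref{barrier}, we would have $r''>0$ at a maximum with $r>R+t_1/N$, and $r''<0$ at a minimum with $r\le R$. Both are impossible, and hence $R<r\le R+t_1/N$. Then $r''=O(1)$, and
\[
\|r'\|_{L^\infty}^2\lesssim\|r-R\|_{L^\infty}\|r''\|_{L^\infty}=O(N^{-1}).
\]
For large $N$ neither projection is active, so $r$ solves \eqref{shape}. The curve lies in $G_2\setminus\{0\}$, where $X_2$ is smooth, and it is therefore smooth.

Let $\Omega$ be the cell bounded by these curves, and put $D=D_2$ and $\rho=-V_2$. Since $\overline\Omega\subset G_2$, the density is continuous and positive on $\overline\Omega$. Lemma \ref{Flat} with $K=0$ and $\lambda=1$ proves the assertions about the cell problems. The last assertion follows from the Floquet theory recalled in Section \ref{S2}.

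It remains to check the regularity of $\rho$, which is smooth away from the origin. Near the origin, $X_2=X_0+\phi\zeta$, where $\zeta\in C^1$ is the sum of the two corrections. By \eqref{zeta} with $\tilde X=X_0$, it satisfies $\db\zeta=\phi\zeta^2/(4D_0)$. Since $\phi\in C^{l+3}$, elliptic regularity gives $\zeta\in C^{l+3}$. Lemma \ref{Weight} and \eqref{phi} then imply $|\nabla^j(V_2-V_0)|\lesssim|x|^{l+1-j}$ for $0\le j\le l$. Hence $\rho\in C^l(\overline\Omega)$, which completes the proof.
\end{proof}

\section{Conclusion}\label{S6}

We have shown that a periodic isotropic plate can have an exactly flat band, although its equation has the unique continuation property. This happens at every Poisson ratio, both for plates with simply supported cavities and for smooth plates on a uniform foundation. An exceptional frequency of the quasi-periodic problem therefore cannot always be avoided by changing the quasi-momentum. For a plate without cavities and with a given smooth rigidity, flat bands are confined to finitely many Poisson ratios.

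The examples have variable rigidity and density, and the proofs do not decide whether a homogeneous perforated plate can have a flat band. They also do not cover clamped cavities, since a solution of $\mathcal Lu=0$ with zero Cauchy data vanishes. Finally, it remains open whether a plate with neither cavities nor a foundation can have a flat band at one of the Poisson ratios left out by Theorem \ref{AC}.

\end{document}
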